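\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sch}{\mathcal S}

\begin{document}

\title[Harnack inequality by a mean value formula]{A mean value proof of the Harnack inequality for fractional sub-Laplacians in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the invariant Harnack inequality of Ferrari and Franchi for the fractional powers $\LL^s$, $0<s<1$, of a sub-Laplacian in a Carnot group. An identity for the incomplete gamma function, followed by one cut-off, shows that solutions are reproduced by a kernel comparable to $(1+|x|)^{-Q-2s}$. The inequality is then immediate. Apart from the spectral theorem, the proof uses only that the heat kernel is a nonnegative Schwartz function with the usual symmetries.
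\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

In $\R^n$, the Harnack inequality for globally nonnegative solutions of
$$
(-\Delta)^s u=0\quad\text{in }\Omega,\qquad 0<s<1,
$$
can be read off M.~Riesz's formula for the Poisson kernel of a ball (see \cite{landkof}). No such formula is known for a sub-Laplacian $\LL$ in a general Carnot group $\G$. The main methods that do without it are the following.
\begin{itemize}
\item \emph{Extension.} Ferrari \& Franchi \cite{FF} proved the inequality for $\LL^s$ in every Carnot group. Following Caffarelli \& Silvestre \cite{CS07} and Stinga \& Torrea \cite{ST}, they lift $u$ to a weak solution of a degenerate equation in $\G\times\R$. They then apply Lu's Harnack inequality for subelliptic operators with $A_2$-weights \cite{lu}, which rests on weighted Poincar\'e inequalities and Moser iteration.
\item \emph{Regularity theory for jump kernels.} There are probabilistic proofs, based on exit times and hitting estimates \cite{BL,BSS,CK}, and variational ones, such as that of Palatucci \& Piccinini \cite{PP} in Heisenberg groups. For a recent comparison method in $\R^n$, see Prasad \cite{prasad}.
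\item \emph{Contact points.} The shortest argument known to us bounds $u$ from above and from below by $\int u(y)(1+|y|)^{-n-2s}dy$, touching its graph with two different barriers; see \cite{CS11} and \cite[Section~2]{RS}. To transfer it from $\R^n$ to $\G$, one also needs a pointwise singular integral formula for $\LL^s$ and a regularization of $u$.
\end{itemize}

The purpose of this note is to replace these arguments by one linear identity. Let $B_c(x,r)$ denote the Carnot--Carath\'eodory balls, and let $W^{2s,2}_\G(\G)$ be the domain of $\LL^s$ in $L^2(\G)$.

\begin{maintheorem}
Let $0<s<1$ and $b>1$. There is a constant $C=C(\G,\LL,s,b)$ with the following property. If $u\in W^{2s,2}_\G(\G)$ is nonnegative in $\G$ and $\LL^su=0$ in an open set $\Omega$, then $u$ has a representative that is continuous in $\Omega$, and
$$
\sup_{B_c(x,r)}u\le C\inf_{B_c(x,r)}u\qquad\text{whenever }B_c(x,br)\subset\Omega .
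$$
\end{maintheorem}

With $s=(1-a)/2$ this is the main theorem of \cite{FF}, where it is stated for some $b$ rather than for every $b>1$.

The idea is to stop the integral $\LL^{-s}=\Gamma(s)^{-1}\int_0^\infty e^{-t\LL}t^{s-1}dt$ at $t=1$. The remainder can be computed exactly. If $h_t$ is the heat kernel, then
$$
u=(\LL^su)*\Phi+u*\nu,
$$
where
\begin{equation}\label{kernels}
\Phi=\frac1{\Gamma(s)}\int_0^1h_t\,t^{s-1}\,dt,\qquad
\nu=\frac1{\Gamma(s)\Gamma(1-s)}\int_1^\infty h_t\,\frac{dt}{t(t-1)^s}.
\end{equation}
The kernel $\Phi$ decays faster than every power. The kernel $\nu$ is comparable to $(1+|x|)^{-Q-2s}$, where $Q$ is the homogeneous dimension. If $\LL^su$ vanishes in a large ball, only the far tail of $\Phi$ contributes to the first term. Moving $\LL^s$ onto this tail changes $\nu$ by at most $\nu/2$. We are left with a mean value formula whose kernel is still comparable to $(1+|x|)^{-Q-2s}$, and this gives the upper and the lower bound for $u$ at once. The proof needs no extension, singular integral, maximum principle, iteration, Poincar\'e inequality or Gaussian bound.

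Several ingredients are borrowed. In $\R^n$, reproducing kernels are obtained by smoothing the Riesz kernel in Silvestre \cite[Section~2]{silvestre}, and by cutting it off in Greco \cite[Section~3]{greco}. These are the closest constructions we know. The use of the heat semigroup to study $\LL^s$ is in the spirit of \cite{folland,ST}. The scalar identity behind \eqref{kernels} is a classical formula for the incomplete gamma function \cite[\S8.6]{nist}, and the weight in $\nu$ is the Dynkin--Lamperti law of a stable subordinator at its first passage above~$1$ (see \cite[Chapter~III]{bertoin}). What we have not found elsewhere is the step of truncating in time before cutting off in space, so that positivity of the kernel follows from a comparison of sizes.

Section \ref{prelim} contains the notation and the facts we quote. In Section \ref{fractional} we prove the identity above and two estimates. Section \ref{main} contains the mean value formula and the Harnack inequality.

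\section{Preliminary results}\label{prelim}

Let $\G$ be a Carnot group with identity $e$, dilations $\delta_r$ and homogeneous dimension $Q$. Its Haar measure $dx$ is invariant under translations and inversion, and $d(\delta_rx)=r^Qdx$. Fix left-invariant vector fields $X_1,\dots,X_m$ forming a basis of the first layer, and put $\LL=-\sum_jX_j^2$. The associated Carnot--Carath\'eodory distance is $d_c(x,y)=|x^{-1}y|$, where $|x|:=d_c(e,x)$ satisfies
$$
|xy|\le|x|+|y|,\qquad|x^{-1}|=|x|,\qquad|\delta_rx|=r|x|.
$$
The Schwartz space $\Sch(\G)$ consists of the smooth $f$ such that $(1+|x|)^NDf$ is bounded for every $N$ and every product $D$ of the fields $X_j$. Convolution is defined by $f*g(x)=\int f(y)g(y^{-1}x)\,dy$. If $g$ is \emph{symmetric}, that is $g(y^{-1})=g(y)$, then
\begin{equation}\label{conv}
f*g(x)=\int_\G f(xy)g(y)\,dy .
\end{equation}
All this can be found in \cite[Chapter~1]{FS}.

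We fix $s\in(0,1)$ and set
$$
p=Q+2s,\qquad w(x)=(1+|x|)^{-p}.
$$
The weight $w$ is bounded by $1$, symmetric and integrable. By the triangle inequality,
\begin{equation}\label{peetre}
w(x)w(y)\le w(xy)\le\min\Big\{\frac{w(x)}{w(y)},\frac{w(y)}{w(x)}\Big\}.
\end{equation}
Unless otherwise indicated, $c$ and $C$ denote positive constants depending only on $\G$, $\LL$ and $s$.

The only result about $\LL$ that we quote is the following; see \cite[Section~3]{folland} and \cite[Propositions~1.68 and~1.74]{FS}.

\begin{proposition}\label{heat}
The closure of $\LL|_{C_c^\infty(\G)}$, still denoted by $\LL$, is a nonnegative self-adjoint operator in $L^2(\G)$ whose domain contains $\Sch(\G)$. Moreover
$$
e^{-t\LL}f=f*h_t,\qquad h_t=t^{-Q/2}\,h_1\circ\delta_{1/\sqrt t},
$$
where $h_1\in\Sch(\G)$ is nonnegative, symmetric and has integral $1$.
\end{proposition}

We record three direct consequences. First, $h_1(e)=h_{1/2}*h_{1/2}(e)=\int h_{1/2}^2>0$. Second, if $D$ is a product of $d\ge0$ of the fields $X_j$ and $N\ge0$, scaling gives
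\begin{equation}\label{decay}
|Dh_t(x)|\le C_{D,N}\,t^{(N-Q-d)/2}\,(\sqrt t+|x|)^{-N}.
\end{equation}
Third, if $k\in L^1(0,\infty)$ and $F(\lambda)=\int_0^\infty e^{-t\lambda}k(t)\,dt$, the spectral theorem and Fubini's theorem give
\begin{equation}\label{laplace}
F(\LL)f=f*\int_0^\infty h_t\,k(t)\,dt,\qquad f\in L^2(\G).
\end{equation}

\section{Fractional powers of the sub-Laplacian}\label{fractional}

As in \cite{FF}, the self-adjoint operator $\LL^s$ is defined by the spectral theorem, and $W^{2s,2}_\G(\G)$ is its domain. This domain contains that of $\LL$, and hence $\Sch(\G)$. The map $u\mapsto r^{Q/2}u(x\,\delta_r\,\cdot)$ is unitary and intertwines $r^2\LL$ with $\LL$. It therefore preserves $W^{2s,2}_\G(\G)$, and
\begin{equation}\label{invariance}
\LL^s\big[u(x\,\delta_r\,\cdot)\big]=r^{2s}(\LL^su)(x\,\delta_r\,\cdot),\qquad x\in\G,\ r>0 .
\end{equation}

Let $\Phi$ and $\nu$ be defined by \eqref{kernels}. Both are nonnegative, symmetric and integrable.

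\begin{proposition}\label{identity}
If $u\in W^{2s,2}_\G(\G)$, then $u=(\LL^su)*\Phi+u*\nu$ almost everywhere.
\end{proposition}

\begin{proof}
By \eqref{laplace}, it is enough to check that for $\lambda\ge0$
$$
1=\frac{\lambda^s}{\Gamma(s)}\int_0^1e^{-t\lambda}t^{s-1}\,dt
+\frac1{\Gamma(s)\Gamma(1-s)}\int_1^\infty\frac{e^{-t\lambda}\,dt}{t(t-1)^s}.
$$
The first term equals $\Gamma(s)^{-1}\int_0^\lambda e^{-\tau}\tau^{s-1}d\tau$, so for $\lambda>0$ its derivative is $e^{-\lambda}\lambda^{s-1}/\Gamma(s)$. The derivative of the second term is
$$
-\frac1{\Gamma(s)\Gamma(1-s)}\int_1^\infty e^{-t\lambda}(t-1)^{-s}\,dt=-\frac{e^{-\lambda}\lambda^{s-1}}{\Gamma(s)}.
$$
The sum is continuous on $[0,\infty)$, hence constant, and it tends to $1$ as $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{nu}
We have $c\,w\le\nu\le C\,w$ in $\G$.
\end{lemma}

\begin{proof}
Put $\rho=1+|x|$. By \eqref{decay} with $N=Q+2$, we have $h_t(x)\le Ct(\sqrt t+|x|)^{-Q-2}$. If $t=1+\tau$ with $\tau>0$, then $\sqrt t+|x|\ge\max\{\sqrt\tau,\rho\}$. Thus
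$$
\nu(x)\le C\int_0^\infty\tau^{-s}\max\{\sqrt\tau,\rho\}^{-Q-2}\,d\tau=C\rho^{-Q-2s}.
$$
Since $h_1(e)>0$, there is $\varepsilon\in(0,1)$ such that $h_1\ge c$ in $B_c(e,\varepsilon)$. Then $h_t(x)\ge c\,t^{-Q/2}$ for $t\ge(\rho/\varepsilon)^2$, and
\[
\nu(x)\ge c\int_{(\rho/\varepsilon)^2}^\infty t^{-Q/2-1-s}\,dt=c\,\rho^{-Q-2s}.\qedhere
\]
\end{proof}

The next lemma is the group version of the familiar decay of $(-\Delta)^sf$ for a Schwartz function $f$.

\begin{lemma}\label{tail}
If $f\in\Sch(\G)$ and $|f|+|\LL f|\le w^2$, then $|\LL^sf|\le C\,w$.
\end{lemma}

\begin{proof}
In the formula $\Gamma(1-s)\lambda^s=\int_0^\infty\lambda e^{-t\lambda}t^{-s}dt$, integrate by parts on $(1,\infty)$. By \eqref{laplace}, this gives
$$
\Gamma(1-s)\,\LL^sf=\int_0^1(\LL f)*h_t\;\frac{dt}{t^s}+f*h_1-s\int_1^\infty f*h_t\;\frac{dt}{t^{1+s}} .
$$
For $0<t\le1$, \eqref{conv}, \eqref{peetre} and scaling yield
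$$
w*h_t\le w\int_\G\frac{h_t}{w}\le w\int_\G\frac{h_1}{w}=C\,w .
$$
Since $w^2\le w$, this bounds the first two terms by $Cw$. Since $t^{-1-s}\le t^{-1}(t-1)^{-s}$ for $t>1$, the third term is bounded by $C|f|*\nu$. By Lemma \ref{nu} and \eqref{peetre},
\[
|f|*\nu(x)\le C\int_\G w(y)^2\,w(y^{-1}x)\,dy\le C\,w(x)\int_\G w .\qedhere
\]
\end{proof}

\section{Main results}\label{main}

\begin{theorem}[mean value formula]\label{mean}
There are a radius $R$ and a measurable function $\mu$ with $c\,w\le\mu\le C\,w$, both depending only on $\G$, $\LL$ and $s$, for which the following holds. If $u\in W^{2s,2}_\G(\G)$ and $\LL^su=0$ in an open set $\Omega$, then
\begin{equation}\label{mvf}
u(x)=\int_\G u(xy)\,\mu(y)\,dy
\end{equation}
for almost every $x$ such that $B_c(x,R)\subset\Omega$.
\end{theorem}

\begin{proof}
Fix a real $\eta\in C_c^\infty(B_c(e,1))$ with $\eta=1$ in $B_c(e,1/2)$. For $R\ge2$ put
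$$
\chi_R=1-\eta\circ\delta_{1/R},\qquad\psi_R=\chi_R\,\Phi .
$$
If $t\le1$ and $N\ge Q+d$, then \eqref{decay} gives $|Dh_t(x)|\le C_{D,N}|x|^{-N}$. Hence $\Phi$ is smooth away from $e$ and satisfies bounds of the same form, and so $\psi_R\in\Sch(\G)$. The functions $\chi_R$, $X_j\chi_R$ and $\LL\chi_R$ vanish in $B_c(e,R/2)$ and are bounded uniformly in $R$. Leibniz' rule and the choice $N=2p+1$ therefore give
$$
|\psi_R|+|\LL\psi_R|\le C\,|x|^{-2p-1}\,\mathbf 1_{\{|x|\ge R/2\}}\le\frac CR\,w^2 .
$$
By Lemmas \ref{tail} and \ref{nu}, $|\LL^s\psi_R|\le CR^{-1}\nu$. We fix $R$ so large that $|\LL^s\psi_R|\le\nu/2$, and set
$$
\mu=\nu+\LL^s\psi_R .
$$
Then $\nu/2\le\mu\le3\nu/2$, so $c\,w\le\mu\le C\,w$.

Now let $B_c(x,R)\subset\Omega$, and write $u_x(y)=u(xy)$. By \eqref{invariance}, $\LL^su_x=(\LL^su)(x\,\cdot)$. This function vanishes in $B_c(e,R)$, while $\Phi=\psi_R$ outside that ball. By \eqref{conv} and self-adjointness,
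$$
(\LL^su)*\Phi(x)=\int_\G(\LL^su_x)\,\Phi=\int_\G(\LL^su_x)\,\psi_R=\int_\G u_x\,\LL^s\psi_R .
$$
Adding $u*\nu(x)=\int u_x\,\nu$ and using Proposition \ref{identity}, we obtain \eqref{mvf}.
\end{proof}

\begin{remark}
The absorption of $\LL^s\psi_R$ into $\nu$ relies on the polynomial tail of $\nu$, which disappears at $s=1$. As in \cite{FF}, no uniformity of the constants as $s\to1$ is claimed.
\end{remark}

We can now prove the theorem stated in the Introduction.

\begin{theorem}\label{harnack}
Let $u\in W^{2s,2}_\G(\G)$ be nonnegative in $\G$ and satisfy $\LL^su=0$ in an open set $\Omega$. Then $u$ has a representative that is continuous in $\Omega$. If $b>1$ and $B_c(x_0,br)\subset\Omega$, then
$$
\sup_{B_c(x_0,r)}u\le C\Big(\frac b{b-1}\Big)^{2p}\inf_{B_c(x_0,r)}u ,
$$
where $C$ depends only on $\G$, $\LL$ and $s$.
\end{theorem}

\begin{proof}
By \eqref{invariance}, after a translation and a dilation we may assume that $x_0=e$ and $(b-1)r=R$, with $R$ as in Theorem \ref{mean}. Then $B_c(x,R)\subset\Omega$ for every $x\in B_c(e,r)$. Hence
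$$
u(x)=\int_\G u(z)\,\mu(x^{-1}z)\,dz\qquad\text{for a.e. }x\in B_c(e,r).
$$
The right-hand side is continuous in $x$, because $u,\mu\in L^2(\G)$ and translations act continuously on $L^2(\G)$. Every point of $\Omega$ is the center of an admissible ball, so $u$ has a representative that is continuous in $\Omega$. For this representative the formula holds at every $x\in B_c(e,r)$.

For such $x$, \eqref{peetre} gives $(1+r)^{-p}w(z)\le w(x^{-1}z)\le(1+r)^pw(z)$. Since $u\ge0$ and $c\,w\le\mu\le C\,w$, we conclude that
$$
c\,(1+r)^{-p}\int_\G u\,w\;\le\;u(x)\;\le\;C\,(1+r)^p\int_\G u\,w\qquad\text{for all }x\in B_c(e,r).
$$
The outer terms are finite and independent of $x$. Finally, $1+r=1+R/(b-1)\le Rb/(b-1)$, and the inequality follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
Richard F. Bass and David A. Levin.
\newblock Harnack inequalities for jump processes.
\newblock {\em Potential Anal.}, 17:375--388, 2002.

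\bibitem{bertoin}
Jean Bertoin.
\newblock {\em L\'evy processes}.
\newblock Cambridge University Press, Cambridge, 1996.

\bibitem{BSS}
Krzysztof Bogdan, Andrzej St\'os, and Pawe{\l} Sztonyk.
\newblock Harnack inequality for symmetric stable processes on fractals.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 335:59--63, 2002.

\bibitem{CS07}
Luis Caffarelli and Luis Silvestre.
\newblock An extension problem related to the fractional Laplacian.
\newblock {\em Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{CS11}
Luis Caffarelli and Luis Silvestre.
\newblock The Evans--Krylov theorem for nonlocal fully nonlinear equations.
\newblock {\em Ann. of Math. (2)}, 174:1163--1187, 2011.

\bibitem{CK}
Zhen-Qing Chen and Takashi Kumagai.
\newblock Heat kernel estimates for jump processes of mixed types on metric measure spaces.
\newblock {\em Probab. Theory Related Fields}, 140:277--317, 2008.

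\bibitem{FF}
Fausto Ferrari and Bruno Franchi.
\newblock Harnack inequality for fractional sub-Laplacians in Carnot groups.
\newblock {\em Math. Z.}, 279:435--458, 2015. arXiv:1206.0885.

\bibitem{folland}
Gerald B. Folland.
\newblock Subelliptic estimates and function spaces on nilpotent Lie groups.
\newblock {\em Ark. Mat.}, 13:161--207, 1975.

\bibitem{FS}
Gerald B. Folland and Elias M. Stein.
\newblock {\em Hardy spaces on homogeneous groups}.
\newblock Princeton University Press, Princeton, 1982.

\bibitem{greco}
Damiano Greco.
\newblock Elementary Brezis--Browder type results and representation formulae for $s$-harmonic functions.
\newblock arXiv:2407.06442, 2024.

\bibitem{landkof}
Naum S. Landkof.
\newblock {\em Foundations of modern potential theory}.
\newblock Springer-Verlag, New York, 1972.

\bibitem{lu}
Guozhen Lu.
\newblock Weighted Poincar\'e and Sobolev inequalities for vector fields satisfying H\"ormander's condition and applications.
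\newblock {\em Rev. Mat. Iberoamericana}, 8:367--439, 1992.

\bibitem{nist}
Frank W. J. Olver et al., editors.
\newblock {\em NIST handbook of mathematical functions}.
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem{PP}
Giampiero Palatucci and Mirco Piccinini.
\newblock Nonlocal Harnack inequalities in the Heisenberg group.
\newblock {\em Calc. Var. Partial Differential Equations}, 61, 2022. arXiv:2207.04051.

\bibitem{prasad}
Harsh Prasad.
\newblock Harnack inequality for parabolic fractional $p$-Laplace equations.
\newblock arXiv:2609.15694, 2026.

\bibitem{RS}
Xavier Ros-Oton and Joaquim Serra.
\newblock The boundary Harnack principle for nonlocal elliptic operators in non-divergence form.
\newblock {\em Potential Anal.}, 51:315--331, 2019. arXiv:1610.05666.

\bibitem{silvestre}
Luis Silvestre.
\newblock Regularity of the obstacle problem for a fractional power of the Laplace operator.
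\newblock {\em Comm. Pure Appl. Math.}, 60:67--112, 2007.

\bibitem{ST}
Pablo Ra\'ul Stinga and Jos\'e Luis Torrea.
\newblock Extension problem and Harnack's inequality for some fractional operators.
\newblock {\em Comm. Partial Differential Equations}, 35:2092--2122, 2010.

\end{thebibliography}

\end{document}
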